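\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\Delta}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\pn}[1]{\mathbb P^{#1}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

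\begin{document}

\title[Generation of $k$-jets by adjoint bundles]{Generation of $k$-jets by Adjoint Bundles\\ in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14F18, 14E25}
\keywords{Adjoint bundles, $k$-jet ampleness, Seshadri constants}

\begin{abstract}
Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$. For $m\geq 9(n+1)^2(n+k)^2$ the bundle $K_X+mL$ is shown to generate $k$-jets outside a closed set of codimension at least three. The quadratic growth in $k$ is optimal. A criterion for the $k$-jet ampleness of an adjoint bundle at prescribed points is given in terms of the curves through those points. Its constant is optimal up to a factor $3$ as $k\to\infty$.
\end{abstract}

\maketitle

\section*{Introduction}
On a smooth toric variety the generation of jets is a numerical matter. Di Rocco \cite{DR} proved that a line bundle is $k$-jet ample exactly when it has degree at least $k$ on the invariant curves, and exactly when all its Seshadri constants are at least $k$. On an arbitrary variety one can expect a numerical criterion only for adjoint bundles. The basic problem, which goes back to Fujita's conjecture and to Demailly \cite{De1,De2}, is the following.
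\vskip6pt
{\em Find $m$, depending only on $n$ and $k$, such that $K_X+mL$ generates $k$-jets for every ample line bundle $L$ on every smooth projective $n$-fold $X$.}
\vskip6pt
For $k=0$ a solution was given by Angehrn and Siu \cite{AS}. A linear bound has since been obtained by Han \cite{Han}, and Fujita's bound $n+1$ in the preprint \cite{OAI}. On surfaces there are bounds quadratic in $k$, see \cite{BS,De2,Lan}. In all dimensions there are bounds for $2K_X+mL$, see \cite{De2,Siu}. For $K_X+mL$ itself, Ein, K\"uchle and Lazarsfeld \cite{EKL} showed that $m=n(n+k)$ works at a {\em general} point. We know of no earlier result in the literature which, for $n\geq3$ and arbitrary $k$, bounds the dimension of the set of excluded points.

The proof in \cite{EKL} goes through a lower bound for the Seshadri constant $\e(L,x)$, and such a method has to stop before codimension two. Indeed, by Miranda's examples, $\e(L,x)$ can be arbitrarily small along a subvariety of codimension two. For the same reason no bound linear in $k$ holds there \cite[1.5, 1.7]{EKL}.

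Our method produces jets at $x$ from Seshadri constants at {\em other} points. Consider the sections of the multiples of an ample divisor which vanish to high order at $x$, and suppose that they are all very singular along some subvariety $W$. If the Seshadri constant is large at even one point of $W$, then singularity along $W$ imposes more linear conditions than were imposed at $x$, which is absurd. This count is made in section \ref{base}. In section \ref{moving} it is refined by letting $x$ move. In section \ref{mainsec} a vanishing argument deals with those $W$ which survive the count.

The differentiation in section \ref{moving} is that of \cite[\S2]{EKL}, adapted to families which need not cover $X$. At very general points, differentiation was combined with a count of jets by Nakamaye \cite{Na}, and was used to produce isolated singularities by K\"uchle and Steffens \cite{KS}. Lemma \ref{slice} is a truncated version of an inequality of de Fernex, Ein and Musta\c t\u a \cite{dFEM}.

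Put
$$\kappa(n,k)=3\Big(1+\frac kn\Big)^n+n(k+6).$$
The results are as follows.\\
{\em Let $L$ and $A$ be ample line bundles on a smooth projective variety $X$ of dimension $n\geq 2$.
\begin{itemize}
\item If $m\geq 9(n+1)^2(n+k)^2$, then $K_X+mL$ generates $k$-jets outside a closed set of codimension at least three, [Theorem \ref{main}].
\item $K_X+A$ is $k$-jet ample on $\{x_1,\dots,x_r\}$, provided that every curve $C$ through one of these points either satisfies $A\cdot C\geq\kappa(n,k)\max_i\mult_{x_i}C$ or contains a point $y$ with $\e(A,y)\geq\kappa(n,k)$, [Theorem \ref{criterion}].
\item There is a closed set $\Sigma'$ of codimension at least three, independent of $k$ and $m$, such that $K_X+mL$ is $k$-jet ample on $X\setminus\Sigma'$ whenever $m\geq(n+1)^2\kappa(n,k)$, [Theorem \ref{open}].
\item The first statement fails for $m\leq(k+2)^2/4$ and $k\geq2$. For fixed $n$ and $k\to\infty$, the constant in the second must be at least $(1-o(1))(k/n)^n$, [Examples \ref{sharp2} and \ref{sharpn}].
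\end{itemize}}
\vskip6pt
We do not solve the problem at every point, and in particular we do not prove Fujita's very ampleness conjecture. On a threefold finitely many points are left. They are described in section \ref{applications}.

\section*{Notation}
We work over $\bC$. Varieties, subvarieties and curves are reduced and irreducible. Throughout, $X$ is a smooth projective variety of dimension $n\geq2$, $L$ is an ample line bundle on $X$, and $k\geq0$ is an integer. Line bundles are written additively. A property holds at a {\em very general} point if it holds outside a countable union of proper subvarieties.

The letter $p$ denotes a positive integer divisible enough to clear the denominators in sight. We write $\lct_y(\fa)$ for the log canonical threshold of an ideal $\fa$ at $y$, with $\lct_y(0)=0$. For multiplier ideals and vanishing theorems our reference is \cite[Ch.~9]{Laz}.

\section{Jets and Seshadri Constants}

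\begin{definition}
A line bundle $H$ is {\em $k$-jet ample on} a subset $U\subset X$ if, for all distinct $x_1,\dots,x_r\in U$ and all positive integers $k_i$ with $\sum k_i=k+1$, the map
$$H^0(X,H)\to\bigoplus_i H\otimes\cO_X/\fm_{x_i}^{k_i}$$
is onto. For $U=\{x\}$ we say that $H$ {\em generates $k$-jets at $x$}.
\end{definition}

The points where $H$ fails to generate $k$-jets form a closed set. It is the support of the cokernel of the map from $H^0(X,H)\otimes\cO_X$ to the jet bundle $J_k(H)$.

Let $A$ be an ample $\bQ$-divisor and $V\subset X$ a closed set. For $x\in V$ put
$$\e(A|_V,x)=\inf\frac{A\cdot C}{\mult_xC},$$
where $C$ runs over the curves in $V$ through $x$. The value is $+\infty$ if there are none. For $V=X$ this is the Seshadri constant $\e(A,x)$. We use three known facts, in which $V$ is a subvariety and $c>0$ is rational.
\begin{itemize}
\item[(S1)] The smooth points $x$ of $V$ with $\e(A|_V,x)>c$ form a Zariski open subset of $V$ \cite[proof of Lemma 1.4]{EKL}.
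\item[(S2)] If $\e(A,y)>c$, then $pA$ generates $pc$-jets at $y$ for $p\gg0$ \cite[5.1.17]{Laz}.
\item[(S3)] If $\dim V\geq1$, then $\e(L|_V,x)\geq1/\dim V$ at a very general point $x\in V$ \cite[Theorem 1]{EKL}.
\end{itemize}

\section{Base Ideals}\label{base}
Fix distinct points $x_1,\dots,x_r$ and positive integers $k_i$ with $\sum k_i=k+1$. Put
$$\alpha_i=n+k_i-1,\qquad\fb=\prod_i\fm_{x_i}^{\alpha_i}.$$
We have $r\leq k+1$, and $(n+j-1)^n/j$ increases with $j\geq1$. Hence
\begin{equation}\label{alphas}
\sum\alpha_i\leq n(k+1),\qquad\sum\alpha_i^n\leq(n+k)^n.
\end{equation}

\begin{definition}
Let $A_1$ be an ample $\bQ$-divisor, and let $\fa_p\subset\fb^p$ be the base ideal of the linear series $V_p=H^0(X,pA_1\otimes\fb^p)$. We put
$$Z(A_1,\fb)=\bigcap_pZ_p,\qquad\text{where}\quad Z_p=\{y\in X:\lct_y(\fa_p)\leq1/p\}.$$
\end{definition}

\begin{rem}\label{basic}
Write $Z=Z(A_1,\fb)$. The following properties are immediate.
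\begin{itemize}
\item Each $Z_p$ is closed, and $Z_{pq}\subset Z_p$ because $\fa_p^q\subset\fa_{pq}$. So $Z=Z_p$ for a suitable $p$. Moreover $Z=X$ exactly when all $V_p$ are zero.
\item $Z$ contains the points $x_i$, since $\alpha_i\geq n$.
\item Every section in $V_p$ has order at least $p$ at every point of $Z$. Indeed an ideal of order $\nu$ at $y$ has threshold at least $1/\nu$ there \cite[9.5.13]{Laz}.
\item By \eqref{alphas}, the codimension of $V_p$ in $H^0(X,pA_1)$ is at most $(n+k)^np^n/n!+O(p^{n-1})$.
\end{itemize}
\end{rem}

The next lemma says that a small threshold can be detected on jets of bounded order.

\begin{lemma}\label{slice}
Let $\fa$ be an ideal of $R=\bC\{u_1,\dots,u_c\}$, $c\geq1$, with $\lct_0(\fa)\leq1/p$. Then
$$\dim R/\big(\fa+(u)^{(c+1)p}\big)\geq\frac{(cp)^c}{c!}.$$
\end{lemma}

\begin{proof}
Give the variables $\bQ$-linearly independent weights. Take them so close to $1$ that every monomial of degree $<(c+1)p$ is lighter than every monomial of degree $\geq(c+1)p$. The {\em initial exponent} of a nonzero series is the exponent of its lightest monomial. Let $\Gamma$ be the set of initial exponents of elements of $\fa$. The monomials $u^\gamma$ with $|\gamma|<(c+1)p$ and $\gamma\notin\Gamma$ are linearly independent in the quotient.

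We claim that the convex hull of $\Gamma$ does not meet $\{z\in\bR^c:z_i<p\text{ for all }i\}$. Otherwise, taking products, we find $q\geq1$ and $g\in\fa^q$ whose initial exponent $\gamma$ satisfies $\gamma_i<pq$ for all $i$. Rescaling the variables degenerates $g$ to a multiple of $u^\gamma$. By semicontinuity of thresholds \cite{DK},
$$\lct_0(\fa)\geq q\lct_0(g)\geq q\lct_0(u^\gamma)>1/p,$$
a contradiction.

So there is a nonzero $\lambda\in\bR^c_{\geq0}$ with $\lambda\cdot\gamma\geq p|\lambda|$ for all $\gamma\in\Gamma$. Consider
$$\Omega=\{z\in\bR^c_{\geq0}:|z|<(c+1)p,\ \lambda\cdot z<p|\lambda|\}.$$
For $z\in\Omega$, the monomial $u^{\lfloor z\rfloor}$ is one of the independent monomials above. Their number is therefore at least the volume of $\Omega$. Now $\Omega$ is cut from a simplex of volume $((c+1)p)^c/c!$ by a hyperplane through its centroid $(p,\dots,p)$. By Gr\"unbaum's theorem \cite{Gr}, each side of a hyperplane through the centroid of a convex body in $\bR^c$ contains at least the fraction $(c/(c+1))^c$ of its volume. The lemma follows.
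\end{proof}

\begin{proposition}\label{count}
Put $P=(1+k/n)^n$ and $\theta=3P+4n$. If $W\subset Z(A_1,\fb)$ is a subvariety of positive dimension, then $\e(A_1,y)\leq\theta$ for every $y\in W$.
\end{proposition}

\begin{proof}
Suppose not. By (S1) there is a smooth point $y$ of $W$ with $\e(A_1,y)>\theta$. Let $d=\dim W$ and $c=n-d$. Choose analytic coordinates $(u_1,\dots,u_c,t_1,\dots,t_d)$ at $y$ with $W=\{u=0\}$. By means of the projection $(u,t)\mapsto t$ we regard
$$M=\cO_X/\big(\fa_p+(u)^{(c+1)p}\big)$$
as a coherent sheaf on $W$ near $y$.

Thresholds do not increase on restriction to a submanifold \cite[9.5.1]{Laz}. So Lemma \ref{slice} applies on every slice $\{t=\mathrm{const}\}$, and all the fibres of $M$ have dimension at least $(cp)^c/c!$. This is also true for $c=0$, when $\fa_p=0$ and the bound is $1$.

For each $j$, the dimension of $M/\fm_\tau^jM$ is upper semicontinuous in $\tau\in W$. Comparing $y$ with a point where $M$ is free, we get
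$$\dim M/(t)^jM\geq\frac{(cp)^c}{c!}\cdot\frac{j^d}{d!}.$$
Take $j=(\theta-n)p$. Since $c+1\leq n$, the ideal $\fm_y^{p\theta}$ annihilates $M/(t)^jM$. By (S2), for $p\gg0$ the space $H^0(X,pA_1)$ maps onto $M/(t)^jM$. The kernel contains $V_p$. Letting $p\to\infty$ and using Remark \ref{basic}, we find
$$\frac{c^c}{c!}\cdot\frac{(\theta-n)^d}{d!}\leq\frac{(n+k)^n}{n!}=P\,\frac{n^n}{n!}.$$
The ratio of two consecutive terms of the sequence $i^i/i!$ is less than $3$. Hence
$$(3P+3n)^d=(\theta-n)^d<3^d\,d!\,P\leq3P\,(3n)^{d-1},$$
which is absurd.
\end{proof}

\section{Moving the Point}\label{moving}
Let $T\subset X$ be a subvariety, and let $T'\subset T$ be a subset not contained in a countable union of proper subvarieties of $T$. Suppose that a subvariety $W_x\ni x$ of $X$ is given for each $x\in T'$. The closure of the set of pairs $(x,W_x)$ in $T\times\operatorname{Hilb}(X)$ has countably many components, so one of them dominates $T$. Shrinking it, we obtain:
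\begin{itemize}
\item a smooth affine variety $B$ and a dominant morphism $g:B\to T$;
\item a subvariety $\cW\subset X\times B$, flat over $B$ with integral fibres, such that $\cW_b=W_{g(b)}$ for $b$ in a Zariski dense subset of $B$.
\end{itemize}
We say that the $W_x$ have been {\em put in a family}. Let $Y$ be the closure of the image of $\cW$ in $X$. Then $Y\supset T$, and the inclusion is strict if no $W_x$ lies in $T$.

\begin{lemma}\label{diff}
Let $H$ be a line bundle on $X$, and let $i,j,l$ be positive integers. Suppose that, for $b$ in a Zariski dense subset of $B$, every section of $H$ of order at least $j$ at $g(b)$ has order at least $i$ along $\cW_b$. Then, for $(y,b)$ in a dense open subset of $\cW$, every section of $H$ of order at least $j+l$ at $g(b)$ has its germ at $y$ in
$$\cI_Y^{\,i}+\cI_{\cW_b}^{\,i+l}.$$
\end{lemma}

\begin{proof}
Shrink $B$ so that it has \'etale coordinates and the map $H^0(X,H)\otimes\cO_B\to g^*J_{j+l-1}(H)$ has constant rank. Every section of order at least $j+l$ at $g(b)$ is then the value at $b$ of a section $s$ of the kernel. We view $s$ as a section of the pull-back of $H$ to $X\times B$. It has order at least $j+l$ along the graph of $g$.

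A derivative of $s$ of order at most $l$ in the directions of $B$ is again a section of the pull-back of $H$. It has order at least $j$ along the graph. By hypothesis it has order at least $i$ along $\cW_b$ for a dense set of $b$. The order along $\cW$ equals the order along a general fibre \cite[Lemma 2.1]{EKL}. So all these derivatives have order at least $i$ along $\cW$.

Take a point $(y,b)\in\cW$ such that $Y$ is smooth at $y$ and $\cW\to Y$ is smooth at $(y,b)$. Choose coordinates $(z,v)$ on $X$ with $Y=\{z=0\}$. The coordinates on $B$ can be split as $(b',b'')$ so that, locally,
$$\cW=\{z=0,\ b''=\varphi(v,b')\}.$$
Put $w=b''-\varphi(v,b')$. In the coordinates $(z,v,b',w)$ we have $\partial/\partial w=\partial/\partial b''$. Write $s=\sum s_{\sigma\gamma}(v,b')z^\sigma w^\gamma$.

Suppose that $|\sigma|<i$ and $|\sigma|+|\gamma|<i+l$. Some derivative in $w$ of order at most $l$ takes $z^\sigma w^\gamma$ to a nonzero monomial of degree less than $i$. Therefore $s_{\sigma\gamma}=0$. Thus $s\in(z)^i+(z,w)^{i+l}$, and it remains to restrict to $X\times\{b\}$.
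\end{proof}

We first apply the lemma to a divisor $T$. Whether Seshadri constants can be arbitrarily small along a divisor was asked in \cite[Remark 1.6]{EKL}. We need to know that they cannot.

\begin{proposition}\label{sigma}
The set
$$\Sigma=\{y\in X:\e(L,y)\leq1/(n+1)^2\}$$
is closed and has codimension at least two.
\end{proposition}

\begin{proof}
It is closed by (S1). Suppose that it contains a prime divisor $T$, and put $c=1/(n(n+2))$. Since $c>1/(n+1)^2$, through every $x\in T$ there is a curve $W_x$ with $L\cdot W_x<c\mult_xW_x$. By (S3) applied to $T$, we have $W_x\not\subset T$ for very general $x$. Put these curves in a family. Then $Y=X$.

A section of $pL$ of order at least $pc$ at $x$ vanishes on $W_x$. Apply Lemma \ref{diff} with $i=1$, $j=pc$ and $l=pnc$, for all $p$, and let $(y,b)\in\cW$ be very general. Then every section of $pL$ of order at least $p(n+1)c$ at $g(b)$ has its germ at $y$ in $\cI_{\cW_b}^{pnc}$. Moreover $\cW_b$ is smooth at $y$, and $\e(L,y)\geq1/n=(n+2)c$ by (S3).

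Choose coordinates $(u_1,\dots,u_{n-1},t)$ at $y$ with $\cW_b=\{u=0\}$, and a rational number $e$ with $nc<e<(n+2)c$. By (S2), for $p\gg0$ the sections just considered form a subspace whose codimension is at least the number of monomials $u^\gamma t^\tau$ with $|\gamma|<pnc$ and $|\gamma|+\tau\leq pe$. Letting $p\to\infty$ gives
$$\frac{((n+1)c)^n}{n!}\geq\frac{(nc)^n}{n!}+\frac{(nc)^{n-1}}{(n-1)!}\,(e-nc).$$
As $e\to(n+2)c$ this becomes $(n+1)^n\geq3n^n$, which is false.
\end{proof}

We now pass to codimension two. Here $Y$ may be a divisor, with arbitrary singularities along $T$.

\begin{proposition}\label{codimtwo}
Let $T\subset X$ be a subvariety of codimension two. Put $\alpha=n+k$ and $A_1=8(n+1)^2\alpha^2L$. For very general $x\in T$, every irreducible component of $Z(A_1,\fm_x^\alpha)$ through $x$ is contained in $T$.
\end{proposition}

\begin{proof}
Suppose not. Choose components $W_x\not\subset T$ through $x$ and put them in a family. The fibres $\cW_b$ have some dimension $d\geq1$, and $\codim Y\leq1$. By Proposition \ref{sigma}, $Y\not\subset\Sigma$.

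Put $\beta=n\alpha$ and $e=6\alpha^2$. Then
$$e\geq6\beta,\qquad1+\beta+e\leq8\alpha^2,\qquad(\alpha+\beta)^n<3\beta^n.$$
By Remark \ref{basic}, Lemma \ref{diff} applies with $H=pA_1$, $i=p$, $j=p\alpha$ and $l=p\beta$, for all $p$. Let $(y,b)\in\cW$ be very general. Then $Y$ and $\cW_b$ are smooth at $y$, and $\e(A_1,y)>8\alpha^2$. For $p\gg0$ the map
$$H^0(X,pA_1)\to Q_p=\cO_{X,y}/\big(\cI_Y^{\,p}+\cI_{\cW_b}^{\,p+p\beta}+\fm_y^{8p\alpha^2+1}\big)$$
is onto by (S2). By the lemma, its kernel contains the sections of order at least $p(\alpha+\beta)$ at $g(b)$. Hence
\begin{equation}\label{upper}
\limsup_{p\to\infty}\frac{n!}{p^n}\dim Q_p\leq(\alpha+\beta)^n<3\beta^n.
\end{equation}

Suppose that $Y=X$. Choose coordinates $(u,t)$ with $\cW_b=\{u=0\}$. The monomials $u^\gamma t^\tau$ with $|\gamma|\leq p\beta$ and $|\tau|\leq pe$ are independent in $Q_p$. So the left side of \eqref{upper} is at least $\binom nd\beta^{n-d}e^d\geq6\beta^n$, a contradiction.

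Suppose that $Y$ is a divisor. Choose coordinates $(z,u,t)$ with $Y=\{z=0\}$ and $\cW_b=\{z=u=0\}$. The monomials $z^\sigma u^\gamma t^\tau$ with $\sigma<p$, $|\gamma|\leq p\beta$ and $|\tau|\leq pe$ are independent in $Q_p$. So the left side of \eqref{upper} is at least
$$n\binom{n-1}{d}\beta^{n-1-d}e^d\geq n(n-1)\beta^{n-2}e.$$
For $d\leq n-2$ this inequality follows from $\binom{n-1}d\geq n-1$, and for $d=n-1$ from $6^{n-2}\geq n-1$. Finally $n(n-1)e\geq3n^2\alpha^2=3\beta^2$, which again contradicts \eqref{upper}.
\end{proof}

\section{The Main Result}\label{mainsec}
The points $x_i$ need not be isolated in $Z(A_1,\fb)$, so Nadel vanishing does not apply directly. The following reduction step replaces it. It shows that the usual Seshadri condition has to be tested only on the curves in $Z(A_1,\fb)$. We keep the notation of section \ref{base}.

\begin{proposition}\label{reduction}
Let $A$ be a line bundle, and let $A_1,A_2$ be ample $\bQ$-divisors such that $A_0=A-A_1-A_2$ is ample. Suppose that
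$$A_2\cdot C\geq\sum_i\alpha_i\mult_{x_i}C$$
for every curve $C\subset Z(A_1,\fb)$. Then
$$H^1\Big(X,(K_X+A)\otimes\prod_i\fm_{x_i}^{k_i}\Big)=0.$$
\end{proposition}

\begin{proof}
Write $Z=Z(A_1,\fb)$. Let $\mu:X'\to X$ be a sequence of blow-ups with smooth centres, beginning with the points $x_i$. Write $\fb\,\cO_{X'}=\cO_{X'}(-G)$. Then $-G$ is $\mu$-nef, and
$$\mu_*\cO_{X'}(K_{X'/X}-G)=\prod_i\fm_{x_i}^{k_i}.$$
The hypothesis and the projection formula show that
\begin{equation}\label{nef}
\mu^*A_2-G\quad\text{is nef on}\quad\mu^{-1}(Z).
\end{equation}
If $Z=X$, then $\mu^*A-G$ is nef and big, and the Kawamata--Viehweg theorem gives the result.

Assume that $Z\neq X$, and fix $p$ with $Z=Z_p$. Take $\mu$ to be a log resolution of $\fa_p$, and write $\fa_p\cO_{X'}=\cO_{X'}(-F)$. Then $\mu^*A_1-F/p$ is nef and $F\geq pG$.

We make the usual tie-breaking perturbation. Choose a small effective $\bQ$-divisor $\Theta$, supported on $F$ and the exceptional divisors, such that $\mu^*A_0-\Theta$ is ample. Put $\D=F/p+\Theta$. If the coefficients of $\Theta$ are small and general, then:
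\begin{itemize}
\item[(i)] $\mu^*(A_0+A_1)-t\D$ is ample for $0<t\leq1$;
\item[(ii)] for each $0<t\leq1$, at most one component of $\D$ has an integral coefficient in $t\D$;
\item[(iii)] every prime divisor $E$ with $\mu(E)\not\subset Z$ has nonnegative coefficient in $K_{X'/X}-\lfloor\D\rfloor$.
\end{itemize}
Property (iii) holds because $\lct_y(\fa_p)>1/p$ for $y\notin Z$.

For $0\leq t\leq1$ put
$$D_t=K_{X'}+\mu^*A-G-\lfloor t\D\rfloor,\qquad\cJ_t=\mu_*\cO_{X'}(K_{X'/X}-G-\lfloor t\D\rfloor)\subset\cO_X.$$
Since $-G-t\D$ is $\mu$-nef, relative Kawamata--Viehweg vanishing gives
$$H^1(X',D_t)=H^1(X,(K_X+A)\otimes\cJ_t).$$
We must show that this group is zero for $t=0$.
\vskip6pt
\noindent{\sc Claim.} {\em The natural map $H^1(X',D_1)\to H^1(X',D_0)$ is onto.}
\vskip6pt
The divisor $D_t$ changes at finitely many $t\in(0,1]$. Let $t$ be one of them. By (ii), for $t'$ slightly smaller than $t$ we have $D_{t'}=D_t+E$, where $E$ is a smooth prime divisor which does not occur in the fractional part $\{t\D\}$. It suffices to show that $H^1(D_t)\to H^1(D_t+E)$ is onto.

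If $\mu(E)\subset Z$, write
$$(D_t+E)|_E\equiv K_E+\{t\D\}|_E+\big(\mu^*(A_0+A_1)-t\D\big)|_E+(\mu^*A_2-G)|_E.$$
The sum of the last two terms is ample by (i) and \eqref{nef}. Hence $H^1(E,(D_t+E)|_E)=0$ by Kawamata--Viehweg, and the map is onto.

If $\mu(E)\not\subset Z$, then $E$ does not occur in $G$, because the $x_i$ lie in $Z$. By (iii), its coefficient in $K_{X'/X}-G-\lfloor t\D\rfloor$ is nonnegative, so it imposes no condition on regular functions. Thus $\cJ_t=\cJ_{t'}$, and the map is an isomorphism. This proves the claim.

Finally, $0\leq G\leq\lfloor\D\rfloor$ gives
$$D_1\leq K_{X'}+\mu^*A-\lfloor\D\rfloor\leq D_0.$$
The middle divisor has $H^1=0$, since $\mu^*A-\D$ is ample. So the map of the claim is zero, and $H^1(X',D_0)=0$.
\end{proof}

\begin{theorem}\label{main}
If $m\geq9(n+1)^2(n+k)^2$, then the points at which $K_X+mL$ fails to generate $k$-jets form a closed set of codimension at least three.
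\end{theorem}

\begin{proof}
It is enough to show that this closed set contains no subvariety $T$ of codimension two. Put
$$\alpha=n+k,\qquad A_1=8(n+1)^2\alpha^2L,\qquad A_2=n\alpha L.$$
Then $mL-A_1-A_2$ is ample. Let $x\in T$ be very general, and let $C\subset Z(A_1,\fm_x^\alpha)$ be a curve through $x$. By Proposition \ref{codimtwo} we have $C\subset T$. By (S3) applied to $T$, we have $L\cdot C\geq\frac1n\mult_xC$, that is, $A_2\cdot C\geq\alpha\mult_xC$. Curves which miss $x$ satisfy this inequality trivially. By Proposition \ref{reduction}, with $r=1$, the bundle $K_X+mL$ generates $k$-jets at $x$.
\end{proof}

At points which are given in advance we have the following criterion.

\begin{theorem}\label{criterion}
Let $A$ be an ample line bundle on $X$, and let $\cZ\subset X$ be a finite set. Suppose that every curve $C$ which meets $\cZ$ satisfies at least one of the following conditions:
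\begin{itemize}
\item[(a)] $A\cdot C\geq\kappa(n,k)\mult_xC$ for all $x\in\cZ$;
\item[(b)] $\e(A,y)\geq\kappa(n,k)$ for some $y\in C$.
\end{itemize}
Then $K_X+A$ is $k$-jet ample on $\cZ$.
\end{theorem}

\begin{proof}
Take $x_i\in\cZ$, $k_i$ and $\fb$ as in section \ref{base}. Write $\kappa=\kappa(n,k)$, and let $\theta$ be as in Proposition \ref{count}. Put
$$A_1=\frac{\theta+1}{\kappa}A,\qquad A_2=\frac{n(k+1)}{\kappa}A.$$
Then $A-A_1-A_2=\frac{n-1}{\kappa}A$ is ample. Let $C\subset Z(A_1,\fb)$ be a curve through one of the $x_i$. By Proposition \ref{count} it cannot satisfy (b). So it satisfies (a), and \eqref{alphas} gives
$$A_2\cdot C\geq n(k+1)\max_i\mult_{x_i}C\geq\sum_i\alpha_i\mult_{x_i}C.$$
Now apply Proposition \ref{reduction}.
\end{proof}

This yields simultaneous jets on one open set, the same for all $k$. Give the set $\Sigma$ of Proposition \ref{sigma} its reduced structure, and put
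$$\Sigma'=\Sing\Sigma\ \cup\ \{x\in\Sigma\setminus\Sing\Sigma:\e(L|_\Sigma,x)\leq1/(n+1)^2\}.$$

\begin{theorem}\label{open}
The set $\Sigma'$ is closed, of codimension at least three in $X$. For every $k\geq0$ and every $m\geq(n+1)^2\kappa(n,k)$, the bundle $K_X+mL$ is $k$-jet ample on $X\setminus\Sigma'$.
\end{theorem}

\begin{proof}
By (S1), $\Sigma\setminus\Sigma'$ is open in $\Sigma$. It contains the isolated points of $\Sigma$, and by (S3) it meets every other component. Since $\codim\Sigma\geq2$, the first assertion follows.

Let $\cZ\subset X\setminus\Sigma'$ be finite, and put $A=mL$. A curve not contained in $\Sigma$ satisfies condition (b) of Theorem \ref{criterion}. A curve contained in $\Sigma$ satisfies condition (a), by the definition of $\Sigma'$.
\end{proof}

\section{Examples}
We now show that the orders of growth in Theorems \ref{main} and \ref{criterion} cannot be improved. As in Miranda's construction \cite[1.5]{EKL}, we use a fibration in integral curves which has a section and one very singular fibre. That fibre will be a monomial curve, and the family is compactified as in Pinkham \cite{Pi}.

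\begin{ex}\label{family}{\sc A fibration in curves of degree one.}
Fix $d\geq2$. Give $y_0,\dots,y_{n-1}$ the weights $w_i=d^{n-1-i}(d+1)^i$, and give $h$ the weight $1$. For $u=(u_1,\dots,u_{n-1})\in\bC^{n-1}$ let
$$R_u=\bC[y,h]\big/\big(y_i^d-y_{i-1}^{d+1}-u_ih^{dw_i}:1\leq i\leq n-1\big).$$
This graded ring is free over $\bC[y_0,h]$, with basis the monomials $y_1^{e_1}\cdots y_{n-1}^{e_{n-1}}$, $0\leq e_i<d$. Their weights represent each residue class modulo $w_0$ exactly once, as one sees by reducing successively modulo $d,d^2,\dots$. Hence $R_u/(h)$ is the ring $\bC[\Gamma]\subset\bC[t]$ of the semigroup $\Gamma=\langle w_0,\dots,w_{n-1}\rangle$, and those weights are the least elements of $\Gamma$ in their classes. Summing over the classes, the number $\delta$ of gaps of $\Gamma$ satisfies
$$2\delta=(d-1)(w_1+\dots+w_{n-1})-w_0+1.$$

Since $h$ is a nonzerodivisor and $R_u/(h)$ is a domain, $R_u$ is a domain. So the curves $\operatorname{Proj}R_u$ form a flat family of integral curves. The equation $h=0$ defines a section of the family. The family is smooth along this section, because $\operatorname{Spec}\bC[\Gamma]$ minus the origin is a smooth free orbit of $\bC^*$.

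Now replace $u_i$ by a general form $\varphi_i$ of degree $dw_i$ on $\pn{n-1}$, and let $y_i/h^{w_i}$ take values in $\cO(w_i)$. The families over the standard affine charts glue to a flat projective morphism $\pi:X\to\pn{n-1}$ with integral fibres and a section $\sigma$. The variety $X$ is smooth along $\sigma$. Away from $\sigma$ it is smooth by Bertini's theorem, applied on the total space of $\bigoplus\cO(w_i)$.

Choose $a$ such that $\sigma+\pi^*\cO(a)$ is ample, and put $L=\sigma+\pi^*\cO(a+1)$. Let $C$ be the fibre over a common zero of the $\varphi_i$. It is a rational curve of arithmetic genus $\delta$, and its only singular point $x$ is the origin of $\operatorname{Spec}\bC[\Gamma]$. We have $L\cdot C=1$ and $K_X|_C=\omega_C$. So for $m\geq1$,
$$h^0(C,(K_X+mL)|_C)=\delta+m-1.$$
On the other hand $\fm_x^{k+1}\cO_C\subset(t^{(k+1)w_0})$, so $\cO_C/\fm_x^{k+1}\cO_C$ has length at least $(k+1)w_0-\delta$. If $K_X+mL$ generates $k$-jets at $x$, it follows that $m\geq(k+1)w_0-2\delta+1$. Therefore
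\begin{equation}\label{lower}
m\geq(k+2)d^{n-1}-(n-1)(d-1)(d+1)^{n-1}.
\end{equation}
\end{ex}

\begin{ex}\label{sharp2}{\sc Codimension two.}
Let $k\geq2$. Apply Example \ref{family} in dimension two with $d=\lfloor(k+2)/2\rfloor$, and call the result $(S,L_S,x)$. Then \eqref{lower} reads $m\geq\lfloor(k+2)^2/4\rfloor+1$. Take $X=S\times\pn{n-2}$ and $L=L_S\boxtimes\cO(1)$. Restricting to the surfaces $S\times\{\mathrm{pt}\}$, we see that for $1\leq m\leq(k+2)^2/4$ the bundle $K_X+mL$ generates $k$-jets at no point of $\{x\}\times\pn{n-2}$. So the bound in Theorem \ref{main} has to grow at least quadratically in $k$.
\end{ex}

\begin{ex}\label{sharpn}{\sc The constant $\kappa(n,k)$.}
In Example \ref{family}, a curve $C'$ which is not a fibre satisfies
$$L\cdot C'\geq\pi^*\cO(1)\cdot C'\geq\mult_yC'$$
for every $y$. Hence $\e(L,y)=1$ at the smooth points $y$ of $C$. So $A=mL$ and $\cZ=\{x\}$ satisfy the hypothesis of Theorem \ref{criterion} with $m$ in place of $\kappa(n,k)$: the fibre $C$ satisfies (b), and every other curve through $x$ satisfies (a).

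Fix $n$, let $k\to\infty$, and take $d=\lfloor k/n\rfloor$. The right side of \eqref{lower} is then $(1-o(1))(k/n)^n$, while $\kappa(n,k)=(3+o(1))(k/n)^n$.
\end{ex}

\section{Local positivity applications}\label{applications}

\noindent{\sc Isolated points of small Seshadri constant.}
The classical way to produce jets of an adjoint bundle at $x$ requires a lower bound for $\e(L,x)$, see \cite{De1} and \cite[1.3]{EKL}. Theorem \ref{criterion} allows finitely many exceptions, and the bound depends neither on their number nor on their Seshadri constants.

\begin{corollary}
Suppose that $\e(L,y)\geq c>0$ for all but finitely many $y\in X$. Then $K_X+mL$ is $k$-jet ample on $X$ for $m\geq\kappa(n,k)/c$.
\end{corollary}

\begin{proof}
Every curve satisfies condition (b) of Theorem \ref{criterion}.
\end{proof}

\vskip6pt
\noindent{\sc Threefolds.}
For $n=3$, the set $\Sigma=\{y:\e(L,y)\leq1/16\}$ contains only finitely many curves $C_1,\dots,C_s$.

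\begin{corollary}
Let $X$ be a threefold and let $m\geq16\,\kappa(3,k)$. Then $K_X+mL$ is $k$-jet ample on the complement of the finite set
$$\Big\{x\in X:\ \mult_xC_j>\frac{m\,(L\cdot C_j)}{\kappa(3,k)}\ \text{ for some }j\Big\}.$$
In particular it is $k$-jet ample on $X$ if no $C_j$ has a point of multiplicity greater than $16$.
\end{corollary}

\begin{proof}
The displayed set consists of singular points of the $C_j$, so it is finite. Apply Theorem \ref{criterion} to $A=mL$ and a finite subset of its complement. The $C_j$ satisfy (a), and all other curves satisfy (b).
\end{proof}

In dimension three, the problem of the Introduction thus remains open only at points of very high multiplicity on curves along which the Seshadri constant is everywhere small.

\end{document}
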